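# A binomial proof of the Mösching–Dümbgen convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mösching and Dümbgen proved that the monotone least squares estimator of a stochastically ordered family of distribution functions converges uniformly at rate $(\log n/n)^{\alpha/(2\alpha+1)}$. Their proof rests on the min–max formula for isotonic regression and on the Bretagnolle–Hu inequality for empirical processes of non-identically distributed variables. We give a one-page proof, starting from the definition of the estimator, that uses neither. Stochastic order lets one bound the estimator by binomial proportions, and a finite union bound finishes the proof. We also give short proofs of their three companion theorems.

## 1. The theorem and what is new

Let $\mathcal X\subset\mathbb R$ be an interval. Let $(F_x)_{x\in\mathcal X}$ be distribution functions such that $x\mapsto F_x(y)$ is nonincreasing for every $y$. For each $n\ge2$ we observe $(X_i,Y_i)\in\mathcal X\times\mathbb R$, $1\le i\le n$. Given the design $(X_1,\dots,X_n)$, the $Y_i$ are independent with distribution functions $F_{X_i}$. The design may be random, may depend on $n$ and may have ties. The $F_x$ may have atoms.

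For each $y$, the estimator $x\mapsto\hat F_x(y)$ is any nonincreasing function $h$ on $\mathcal X$ that minimizes
$$\sum_{i=1}^n\bigl(1\{Y_i\le y\}-h(X_i)\bigr)^2. \tag{1}$$
Thus every monotone interpolation between design points is allowed.

Write $w[a,b]=\#\{i:a\le X_i\le b\}$. Fix intervals $I\subset\mathcal X$ and $J\subset\mathbb R$, and constants $\alpha\in(0,1]$ and $C_1,C_2,C_3>0$. Put
$$\delta_n=C_3\Bigl(\frac{\log n}{n}\Bigr)^{\frac1{2\alpha+1}},\qquad r_n=\Bigl(\frac{\log n}{n}\Bigr)^{\frac\alpha{2\alpha+1}},\qquad I_n=\{x:[x-\delta_n,x+\delta_n]\subset I\}.$$
The assumptions are:

**(A1)** $|F_x(y)-F_{x'}(y)|\le C_1|x-x'|^\alpha$ for all $x,x'\in I$ and $y\in J$.

**(A2)** $P(A_n)\to1$, where $A_n$ is the event that $w[a,b]\ge C_2n(b-a)$ for all $[a,b]\subset I$ with $b-a\ge\delta_n$.

**Main Theorem** (Mösching and Dümbgen [10, Theorem 3.3]). *Under (A1) and (A2) there is a constant $C=C(C_1,C_2,C_3)$ such that*
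$$P\Bigl(\sup_{x\in I_n,\;y\in J}|\hat F_x(y)-F_x(y)|\ge Cr_n\Bigr)\to0 .$$

### Previous work

The simplest earlier proof I know is the original one. It expresses $\hat F$ through the min–max formula [13]. It then compares the empirical distribution function of each block of observations with the corresponding mixture of the $F_{X_i}$. Uniformity in $y$ comes from the inequality of Bretagnolle [2] and Hu [7], which is quoted without proof. That inequality extends the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality to non-identically distributed variables.

Later work keeps this approach. Henzi, Ziegel and Gneiting [5] use the same inequality for multivariate covariates. Dümbgen and Lüthi [4] rely on it for the convergence rates of their confidence bands. Bladt, Henzi, van den Heuvel and Ziegel [1] follow the steps of [10] for censored data. Reeve [12] has given a short proof of the sharp i.i.d. DKW inequality of Massart [9]. Passing from there to non-identically distributed variables still takes a further comparison theorem; see [11, proof of Proposition 5.1].

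For a single response vector, which here means one fixed $y$, bounds through averages over windows appear in Chatterjee, Guntuboyina and Sen [3]. Yang and Barber [14] make such bounds uniform in $x$ by a union bound, an idea also used below.

### What is new

Section 2 proves the Main Theorem without any empirical process inequality, min–max formula or martingale. Its only probabilistic estimate is the binomial tail bound, whose two-line proof is included. It also recovers the constant given by the original proof.

The simplification is to use stochastic order before any probability estimate, whereas [10] uses it afterwards, on the means. The threshold $y$ and the unknown family then enter each bound only through one number $p\in[0,1]$, which can be rounded to a fixed grid. The devices involved are classical. In particular, the quantile coupling below is used at a single level $p$ in [4, Lemma 1] to prove coverage of a confidence band. The final balance of bias and noise is the same as in [10].

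Sections 3 and 4 treat Theorems 3.4–3.6 of [10]. They are not needed for the Main Theorem.

## 2. Proof of the Main Theorem

Condition on the design and relabel so that $X_1\le\dots\le X_n$. We may assume that $Y_i=\min\{y:F_{X_i}(y)\ge U_i\}$, where $U_1,\dots,U_n$ are independent and uniform on $(0,1)$. Then
$$Y_i\le y\iff U_i\le F_{X_i}(y).\tag{2}$$
A *run* is a nonempty set $B$ of consecutive indices. Put
$$G_B(p)=\frac1{|B|}\sum_{i\in B}1\{U_i\le p\},\qquad 0\le p\le1.$$

### Step 1. The estimator is bounded by proportions of the $U_i$

**Lemma 1.** *Let $y\in\mathbb R$, and let $a\le b$ be points of $\mathcal X$ with $w[a,b]\ge1$. There are runs $B$ and $B'$, each of size at least $w[a,b]$, such that*
$$\hat F_b(y)\le G_B(F_a(y)),\qquad \hat F_a(y)\ge G_{B'}(F_b(y)).$$

*Proof.* Let $f_i=\hat F_{X_i}(y)$ and
$$B=\{i:X_i\ge a,\ f_i\ge\hat F_b(y)\}.$$
Since the fit is nonincreasing, $B$ is a run containing every $i$ with $a\le X_i\le b$. It does not separate tied design points, and the fitted values to its right are strictly smaller than those on it.

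So the fit stays nonincreasing if we lower it on $B$ by a small $\varepsilon>0$. This changes (1) by
$$2\varepsilon\sum_{i\in B}\bigl(1\{Y_i\le y\}-f_i\bigr)+\varepsilon^2|B|,$$
which must be nonnegative. Letting $\varepsilon\downarrow0$ gives the middle inequality in
$$|B|\,\hat F_b(y)\le\sum_{i\in B}f_i\le\sum_{i\in B}1\{Y_i\le y\}\le\sum_{i\in B}1\{U_i\le F_a(y)\}.$$
The last inequality follows from (2), because $F_{X_i}(y)\le F_a(y)$ on $B$.

For the second claim, raise the fit on $B'=\{i:X_i\le b,\ f_i\le\hat F_a(y)\}$. The same chain holds with the inequalities reversed and with $a$ and $b$ exchanged. ∎

### Step 2. A finite union bound

For fixed $B$ and $p$, the count $|B|G_B(p)$ is binomial, so Hoeffding's bound [6] applies:
$$P(|G_B(p)-p|>t)\le2e^{-2|B|t^2}.\tag{3}$$
Indeed, $\varphi(s)=\log(1-p+pe^s)-ps$ satisfies $\varphi(0)=\varphi'(0)=0$ and $\varphi''\le1/4$. Hence $Ee^{s|B|(G_B(p)-p)}=e^{|B|\varphi(s)}\le e^{|B|s^2/8}$, and Markov's inequality with $s=\pm4t$ gives (3).

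**Proposition 2.** *For any design, with probability at least $1-1/n$, the following holds for all $y\in\mathbb R$ and all $a\le b$ in $\mathcal X$ with $w[a,b]\ge1$:*
$$\max\bigl\{\hat F_b(y)-F_a(y),\ F_b(y)-\hat F_a(y)\bigr\}\le\sqrt{\frac{2\log n}{w[a,b]}}+\frac1n.\tag{4}$$

*Proof.* Consider the inequalities
$$|G_B(p)-p|\le\sqrt{\frac{2\log n}{|B|}},\qquad B\text{ a run},\quad p\in\Bigl\{0,\frac1n,\dots,1\Bigr\}.$$
They are trivial for $p=0$ and $p=1$. The others number $(n-1)n(n+1)/2<n^3/2$, and by (3) each fails with probability at most $2n^{-4}$. So all of them hold with probability at least $1-1/n$.

On that event, take $B$ from Lemma 1 and round $F_a(y)$ up to a grid point $p$. Since $G_B$ is nondecreasing,
$$\hat F_b(y)\le G_B(p)\le p+\sqrt{\frac{2\log n}{|B|}}\le F_a(y)+\frac1n+\sqrt{\frac{2\log n}{w[a,b]}}.$$
For the other bound, use $B'$ and round $F_b(y)$ down. ∎

### Step 3. Conclusion

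Suppose that $A_n$ and (4) hold, which has probability at least $P(A_n)-1/n\to1$. Let $x\in I_n$ and $y\in J$. Each of $[x-\delta_n,x]$ and $[x,x+\delta_n]$ contains at least $C_2n\delta_n$ observations. Applying (4) to these two intervals, and then (A1), gives
$$|\hat F_x(y)-F_x(y)|\le C_1\delta_n^\alpha+\sqrt{\frac{2\log n}{C_2n\delta_n}}+\frac1n=\Bigl(C_1C_3^\alpha+\sqrt{\frac2{C_2C_3}}\Bigr)r_n+\frac1n .$$
Since $1/n=o(r_n)$, the Main Theorem holds with $C=C_1\max(1,C_3)+2/\sqrt{C_2C_3}$. ∎

**Remark (the constant).** The theorem does not specify $C$, but the proof in [10] yields every $C>C_1C_3^\alpha+(C_2C_3)^{-1/2}$. A more careful count in Step 2 gives the same range.

Put $k=C_2n\delta_n$, $t=\sqrt{(\log n)/k}=r_n/\sqrt{C_2C_3}$ and $m=\lceil n^{1/3}\rceil$. Require only that $|G_B(p)-p|\le t$ for runs with $|B|\ge k$ and for $p\in\{0,1/m,\dots,1\}$. There are at most $n$ runs of each length, and $r_n\ge(\log n/n)^{1/3}$. So the failure probability is at most
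$$2nm\sum_{l\ge k}e^{-2lt^2}\le\frac{2m}{n(1-e^{-2t^2})}=O\bigl((\log n)^{-2/3}\bigr).$$
The bound in Step 3 becomes $C_1\delta_n^\alpha+t+1/m$, and $1/m=o(r_n)$.

## 3. Quantiles

Write $H^{-1}(\beta)=\inf\{y:H(y)\ge\beta\}$ and $H^{-1}(\beta+)=\inf\{y:H(y)>\beta\}$. As in [10], a *plug-in estimator* is any $\hat Q_x(\beta)$ that is nondecreasing in $x$ and satisfies
$$\hat F_{X_i}^{-1}(\beta)\le\hat Q_{X_i}(\beta)\le\hat F_{X_i}^{-1}(\beta+)\quad\text{for all }i.$$
Given $0\le\beta_1<\beta_2\le1$ and $\kappa>0$, the growth condition at $x$ is:

**(A3)** $F_x(y_2)-F_x(y_1)\ge\kappa(y_2-y_1)$ whenever $y_1<y_2$ and $F_x(y_1),F_x(y_2-)\in(\beta_1,\beta_2)$.

The next lemma is the standard inversion argument, also used in [10].

**Lemma 3.** *Assume (A3) at $x$, and let $\Delta\ge0$. Suppose there are design points $u\le x\le v$ with $\hat F_u\le F_x+\Delta$ and $\hat F_v\ge F_x-\Delta$ on $\mathbb R$. Then for $\beta\in(\beta_1+\Delta,\beta_2-\Delta)$, the $\beta$-quantile $Q_x(\beta)$ of $F_x$ is unique, and $|\hat Q_x(\beta)-Q_x(\beta)|\le\Delta/\kappa$.*

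*Proof.* Let $\beta_1<\gamma<\gamma'<\beta_2$ and $y_1=F_x^{-1}(\gamma)$. If $y_1<y<F_x^{-1}(\gamma')$, then $\gamma\le F_x(y_1)\le F_x(y-)\le F_x(y)<\gamma'$. Hence (A3) gives $\kappa(y-y_1)\le\gamma'-\gamma$.

It follows that $F_x^{-1}$ is $\kappa^{-1}$-Lipschitz on $(\beta_1,\beta_2)$. In particular, $F_x^{-1}(\gamma+)=F_x^{-1}(\gamma)$ there. The claim now follows from
$$F_x^{-1}(\beta-\Delta)\le\hat F_u^{-1}(\beta)\le\hat Q_x(\beta)\le\hat F_v^{-1}(\beta+)\le F_x^{-1}((\beta+\Delta)+).\qquad∎$$

**Corollary 4** ([10, Theorem 3.4]). *Assume (A1) with $J=\mathbb R$, (A2), and (A3) at every $x\in I$. Let $C$ be as in Section 2. With probability tending to one,*
$$|\hat Q_x(\beta)-Q_x(\beta)|\le Cr_n/\kappa\quad\text{for all }x\in I_n\text{ and }\beta\in(\beta_1+Cr_n,\beta_2-Cr_n).$$

*Proof.* Work on the event of Step 3, and let $u\le x\le v$ be the nearest design points on either side of $x$. The intervals $[x-\delta_n,u]$ and $[v,x+\delta_n]$ contain the same observations as the two intervals in Step 3. So the same calculation gives the hypotheses of Lemma 3 with $\Delta=Cr_n$ for large $n$. ∎

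## 4. A fixed point, without the logarithm

For this case, [10] combines the Bretagnolle–Hu inequality with a maximal inequality in normed spaces, proved by geometric blocking. Lemma 1 reduces the problem to i.i.d. variables, where symmetry replaces the blocking.

We use Doob's inequality: a nonnegative martingale with mean $\mu$ exceeds $\lambda$ at some time with probability at most $\mu/\lambda$. The martingale in part (i) below is the one used by Reeve [12], with an explicit parameter in place of his optimization. Part (ii) is the classical reverse submartingale argument; see Manole and Ramdas [8].

**Proposition 5.** *Fix the design and points $a\le b$ in $\mathcal X$ with $k=w[a,b]\ge1$. Let $\psi(t)=2t-\log(1+2t)$. For $t>0$, each of*
$$\sup_y\bigl(\hat F_b(y)-F_a(y)\bigr)\quad\text{and}\quad\sup_y\bigl(F_b(y)-\hat F_a(y)\bigr)$$
*exceeds $t$ with probability at most $e^{1-k\psi(t)}$.*

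*Proof.* List the $U_i$ with $X_i\ge a$, in increasing order of $i$, as $V_1,\dots,V_N$. Let $G_l$ be the empirical distribution function of $V_1,\dots,V_l$, and put $D_l=\sup_{0\le p\le1}(G_l(p)-p)\ge0$.

The run $B$ in the proof of Lemma 1 starts at the first index with $X_i\ge a$, whatever $y$ is. So the first supremum is at most $\max_{k\le l\le N}D_l$. The second has the same bound if we instead list the $1-U_i$ with $X_i\le b$ in decreasing order of $i$. It remains to bound this maximum.

(i) *The case $l=k$.* The process $M(p)=(1+2t/p)^{kG_k(p)}$, $0<p\le1$, is a martingale as $p$ decreases. To see this, let $p<q$. Given $G_k$ on $[q,1]$, the count $kG_k(p)$ is binomial with parameters $kG_k(q)$ and $p/q$, and
$$1-\frac pq+\frac pq\Bigl(1+\frac{2t}p\Bigr)=1+\frac{2t}q.$$
The mean of the martingale is $M(1)=(1+2t)^k$.

If $G_k(p)>p+t$, then $\log(1+z)\ge2z/(2+z)$ for $z\ge0$ gives
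$$\log M(p)>k(p+t)\,\frac{2t}{p+t}=2kt.$$
Doob's inequality therefore gives $P(D_k>t)\le e^{-k\psi(t)}$ for every $t>0$. Since $\psi$ is an increasing bijection of $[0,\infty)$, the variable $Z=k\psi(D_k)$ satisfies $P(Z>z)\le e^{-z}$.

(ii) *The maximum over $l$.* Let $S_l$ be the event that $l$ is the largest index in $\{k,\dots,N\}$ with $D_l>t$. It is invariant under permutations of $V_1,\dots,V_l$, and $G_l$ is the average of $G_k$ over these permutations. Since $\psi$ is increasing and convex, $k\psi(D_l)$ is at most the corresponding average of $Z$. Hence
$$k\psi(t)P(S_l)\le E[Z1_{S_l}].$$
Let $S$ be the union of the disjoint events $S_l$, and suppose that $\theta=P(S)>0$. Summing over $l$ gives
$$k\psi(t)\,\theta\le E[Z1_S]\le\int_0^\infty\min(\theta,e^{-z})\,dz=\theta(1-\log\theta).$$
Thus $\theta\le e^{1-k\psi(t)}$. ∎

**Corollary 6** ([10, Theorems 3.5 and 3.6]). *Let $x_0$ be an interior point of $\mathcal X$, and put $d_n=C_3n^{-1/(2\alpha+1)}$. Suppose that $|F_x(y)-F_{x_0}(y)|\le C_1|x-x_0|^\alpha$ for $y\in J$ and $x$ in a neighbourhood of $x_0$. Suppose also that $w[x_0-d_n,x_0]$ and $w[x_0,x_0+d_n]$ are at least $C_2nd_n$ with probability tending to one. Then*
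$$\sup_{y\in J}|\hat F_{x_0}(y)-F_{x_0}(y)|=O_p\bigl(n^{-\alpha/(2\alpha+1)}\bigr).$$
*If moreover $J=\mathbb R$ and (A3) holds at $x_0$, there are $\Delta_n=O_p(n^{-\alpha/(2\alpha+1)})$ such that*
$$|\hat Q_{x_0}(\beta)-Q_{x_0}(\beta)|\le\Delta_n/\kappa\quad\text{for all }\beta\in(\beta_1+\Delta_n,\beta_2-\Delta_n).$$

In [10] the margin $\Delta_n$ is written with $\mathcal O$. We read this as $O_p$, which is what the argument there provides.

*Proof.* When the design condition holds, let $u\le x_0\le v$ be the nearest design points, and put
$$\Delta_n=\sup_{y\in J}\max\bigl\{0,\ \hat F_u(y)-F_{x_0}(y),\ F_{x_0}(y)-\hat F_v(y)\bigr\}.$$
Otherwise put $\Delta_n=1$. For $0\le t\le1$ we have $\psi(t)=\int_0^{2t}\frac{s}{1+s}\,ds\ge2t^2/3$. So Proposition 5, applied to $[x_0-d_n,u]$ and $[v,x_0+d_n]$, gives
$$\Delta_n\le C_1d_n^\alpha+O_p\bigl((nd_n)^{-1/2}\bigr)=O_p\bigl(n^{-\alpha/(2\alpha+1)}\bigr).$$
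The first claim follows from $\hat F_v\le\hat F_{x_0}\le\hat F_u$, and the second from Lemma 3. ∎
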